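\documentclass[reprint,onecolumn,notitlepage,aps]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Quantum key distribution coexisting with classical optical communication over few-mode fiber up to the entanglement-breaking limit, with a laser and a coherent receiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Quantum key distribution (QKD) can share a few-mode fiber (FMF) with classical data, but Raman noise limits its distance. No key is possible once the noise makes the link entanglement breaking. The protocols known to reach this limit need nonclassical light and joint quantum operations at both ends. Here we prove that a modulated laser, a heterodyne receiver and classical post-processing suffice. The asymptotic key rate against general attacks is positive on every phase-insensitive Gaussian fiber link that is not entanglement breaking, for any mode coupling and any calibrated receiver loss and electronic noise. At high loss, the tolerated noise is 3 times that of ideal single-photon BB84 and 1.62 times that of the ideal six-state protocol, even with their optimal classical post-processing. For the FMF that carried QKD and a 100 Gbps channel over 86 km, the standard Raman model gives a secure distance of 168 km. For the low-loss FMF previously projected to reach 185 km, it gives 247 km. The result is theoretical and concerns where a key exists: the rates we prove are far too small for practical use.

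\section{Introduction}

QKD lets two distant users, Alice and Bob, establish a key that is secret from an eavesdropper, Eve, of unlimited computing power \cite{Scarani}. Its deployment is much cheaper if it can use fibers that already carry data \cite{Townsend}. The main obstacle is spontaneous Raman scattering (SRS) from the data channels, which is usually reduced by filtering, wavelength allocation and low launch power \cite{Chapuran,Frohlich,ZischlerSKR}.

FMF adds modal isolation to these tools. Wang \emph{et al.} \cite{Wang} ran decoy-state BB84 beside a 100 Gbps channel over 86 km of weakly-coupled FMF, and projected 185 km with better components. Later work has studied coexistence in FMF further \cite{Zia,Zhao}, modeled SRS in spatially multiplexed fibers \cite{ZischlerSDM}, and lowered the noise with hollow-core fiber \cite{Ji}. Noise that falls in the very mode of the quantum signal cannot be filtered. The final distance on any such link therefore depends on how much of that noise the protocol tolerates.

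Let $\eta$ be the transmittance and $N$ the mean number of noise photons per output mode. For $N\ge\eta$ the link is entanglement breaking and gives no key \cite{Curty,Namiki}. Mele, Lami and Giovannetti \cite{Mele} showed that entanglement distillation gives a key whenever $N<\eta$. Protocols that measure each pulse on arrival and process only classical data have fallen short of this. At high loss, single-photon BB84 tolerates $N/\eta<1/3$ and the six-state protocol $N/\eta<0.618$ \cite{GL,Chau}, the largest value known to us. These thresholds were recently proved optimal for all classical post-processing of those protocols \cite{Sun,Mishra,Shi}, and passing them takes quantum operations at both ends \cite{Shi}. For continuous variables, Navascu\'es \emph{et al.} \cite{Nav1,Nav2} reached the entanglement limit against individual attacks, but their scheme leaves a gap when Eve postpones her measurement.

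In this paper, we close the gap against general attacks. The optical stage is the standard one with Gaussian-modulated coherent states and heterodyne detection \cite{Weedbrook}. The new ingredient is a key map that reads each bit from the $j$th harmonic of the optical phase. It tolerates $N/\eta$ up to $4^{-1/j}$, which exceeds the six-state threshold at $j=3$ and tends to one.

\section{Few-mode fiber characterization}

Consider finitely many spatial, polarization and temporal modes of the quantum band in each time slot. We model the link as linear, memoryless and phase insensitive. A coherent state with amplitude vector $\boldsymbol\alpha$ leaves it as a coherent state with amplitude $\mathbf T\boldsymbol\alpha+\boldsymbol\xi$. The contraction $\mathbf T$ describes loss and mode coupling. The circular Gaussian vector $\boldsymbol\xi$, with positive definite covariance $\mathbf N$, describes SRS and crosstalk. This model fixes the data that Alice and Bob expect to observe. It does not restrict Eve.

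If Alice launches the unit mode vector $\mathbf e_{\rm in}$ and Bob's local oscillator selects $\mathbf e_{\rm out}$, they obtain a single-mode channel $\Phi$ with $\eta=|\mathbf e_{\rm out}^\dagger\mathbf T\mathbf e_{\rm in}|^2$ and $N=\mathbf e_{\rm out}^\dagger\mathbf N\mathbf e_{\rm out}$. Define
\begin{equation}
A=1-\frac{\eta}{1+N},\quad B=\frac{N}{1+N},\quad C=\frac{\sqrt\eta}{1+N},\quad
y=\frac1{g^2}=\frac{AB}{C^2}=\frac{N(1+N-\eta)}{\eta}.
\end{equation}
Since $1-y=(\eta-N)(1+N)/\eta$, the conditions $y<1$, $g>1$ and $N<\eta$ are equivalent. In that range $y\le N/\eta$, and the two agree in the high-loss limit.

Write $|\alpha)=e^{|\alpha|^2/2}|\alpha\rangle$ for an unnormalized coherent state. Then
\begin{equation}
(\beta|\,\Phi\big[|\alpha)(\alpha'|\big]\,|\beta')=\frac{1}{1+N}
\exp\!\big[A\alpha\bar\alpha'+B\bar\beta\beta'+C(\alpha\bar\beta+\bar\alpha'\beta')\big].
\label{kernel}
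\end{equation}
For $\alpha'=\alpha$ and $\beta'=\beta$, this is the usual formula $\langle\beta|\Phi[|\alpha\rangle\langle\alpha|]|\beta\rangle=e^{-|\beta-\sqrt\eta\alpha|^2/(1+N)}/(1+N)$. The general case follows by analyticity in $\alpha,\bar\alpha',\bar\beta,\beta'$.

For numerical values we take the ${\rm LP_{02}in}$ scheme of Ref.~\cite{Wang}, summarized in Table~\ref{fiber}. Let $\gamma_q$ and $\gamma_c$ be the attenuation constants of the quantum and classical modes, and $P$ the classical fiber-input power. The standard forward SRS equation \cite{Chapuran} is $dN/dL=-\gamma_qN+c_RPe^{-\gamma_cL}$, with a constant Raman coefficient $c_R$. It gives
\begin{equation}
\frac N\eta=c_RP\,\ell(L),\qquad \ell(L)=\frac{1-e^{-(\gamma_c-\gamma_q)L}}{\gamma_c-\gamma_q},
\label{raman}
\end{equation}
with $\ell=L$ when $\gamma_c=\gamma_q$. We count $\eta$ from the fiber input, since Alice can compensate for her multiplexer with brighter pulses. The demultiplexer attenuates $N$ and $\eta$ equally.

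\begin{table}[h]
\caption{Link parameters from Ref.~\cite{Wang}. The low-loss row takes the less favorable end of the ranges projected there.}
\label{fiber}
\begin{tabular}{c|c|c|c}
\hline
Link & Quantum mode (dB/km) & Classical mode (dB/km) & Classical demultiplexer (dB)\\
\hline
Measured & 0.226 & 0.257 & 3.20\\
Low-loss & 0.17 & 0.17 & 0.49\\
\hline
\end{tabular}
\end{table}

The reported quantum bit error rate (QBER) bounds $c_R$. For unpolarized noise and signal intensity $\mu$, the signal mode triggers the right and wrong BB84 detectors in the ratio $(\mu\eta+N):N$, to first order in the small click probabilities. Dark counts, misalignment and noise in other modes only add errors, so the QBER obeys $Q\ge N/(\mu\eta+2N)$. The experiment had $\mu=0.4$ and $Q=3.7\%$ at 86 km and $-2.60$ dBm. Hence $N/\eta\le\mu Q/(1-2Q)<0.016$ at that point, where $\ell=64.3$ km. Equation~(\ref{raman}) then gives
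\begin{equation}
\frac N\eta\le0.016\times10^{(P_{\rm dBm}+2.60)/10}\times\frac{\ell(L)}{64.3\ {\rm km}}.
\label{cal}
\end{equation}
This bound attributes every observed error to SRS in the signal mode.

\section{Protocol}

Alice and Bob share a phase reference and an authenticated public channel. From the expected $\eta$ and $N$ they compute $A$ and $B$. They choose a modulation variance $V>0$, an integer $j\ge1$, a radius $r>0$ and a width $\theta\in(0,1]$. Put
\begin{equation}
\omega=e^{i\pi/j},\quad
S=\Big\{u:\ 1-\theta\le|u|\le1,\ |\arg u|<\frac{\theta\pi}{2j}\Big\},\quad
\kappa_A=\frac{1+1/V}{A},\quad \kappa_B=\frac1B .
\end{equation}
The $2j$ disjoint sets $\omega^m rS$, $m=0,\dots,2j-1$, are called cells. The protocol has five steps.

(1) \emph{Transmission.} Alice sends $M$ coherent states $|\alpha\rangle$, each with an independent circular Gaussian amplitude of mean square $V$. Bob heterodynes each pulse and records $\beta$. All later steps are classical.

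(2) \emph{Test.} A public coin marks each pulse as a test pulse with probability $\nu$. For these pulses $\alpha$ and $\beta$ are disclosed. The users abort unless three averages, specified in the proof of Lemma 2, are close to their expected values.

(3) \emph{Key map.} For every other pulse Alice computes $u=\sqrt A\,\alpha$. If $u$ lies in cell $m$, she accepts with probability $e^{-\kappa_A(r^2-|u|^2)}$ and takes $m\bmod2$ as her bit. Otherwise she rejects. Bob does the same with $v=\sqrt B\,\bar\beta$ and $\kappa_B$. They announce only whether they accepted, and keep the pulses that both accepted. Their bits are thus the signs of ${\rm Re}\,\alpha^j$ and ${\rm Re}\,\beta^j$, and the cell indices stay private.

(4) \emph{Parity checks.} They pair the bits at random and compare the parity of each pair. They keep the first bit if the parities agree, and otherwise discard both \cite{Maurer,GL}. This is done for $t\ge1$ rounds. We write $b=2^t$.

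(5) \emph{Extraction.} They perform error correction and privacy amplification. At bit error rate $e_b$, correction discloses $fh(e_b)$ bits per bit, where $f\ge1$ and $h$ is the binary entropy.

\section{Results and discussion}

We call a rate achievable if, as $M\to\infty$, two conditions hold. The secrecy and correctness errors vanish for every attack, including attacks correlated across pulses. On the modeled link, the protocol delivers that many bits per pulse with probability tending to one.

\medskip
\noindent\textbf{Theorem.} \emph{(a) If $y<4^{-1/j}$, the protocol with harmonic $j$ achieves a positive rate for every $V>0$ and $f\ge1$. For fixed $y$, $j$ and $f$, a suitable $V$ gives a rate of at least $c\,\eta^{2j}$ as $\eta\to0$, with $c>0$ independent of $\eta$.}

\emph{(b) If $\mathbf T\mathbf T^\dagger-\mathbf N$ has a positive eigenvalue, the protocol achieves a positive rate with one launched mode and one detected mode. Otherwise, no protocol using this link and public communication does.}

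\medskip
The proof describes the accepted pulses as virtual qubit pairs, computes their errors, and shows that the test certifies those errors. It uses several existing ideas. Post-selection can emulate a quantum filter \cite{Silberhorn,Fiurasek,Walk}, and hidden discrete phases sort light by photon number modulo an integer \cite{Cao}. For binary modulation, Matsuura \emph{et al.} \cite{Matsuura} used photon-number parity as the conjugate observable and bounded heterodyne functions for testing. For small $r$, our qubit lives mainly on the Fock states $|0\rangle$ and $|j\rangle$, which is the encoding that Ref.~\cite{Mele} prepares physically.

\subsection{Virtual qubits}

Alice's source is equivalent to sending half of the state $\sqrt{1-\lambda^2}\sum_k\lambda^k|k,k\rangle$, with $\lambda^2=V/(1+V)$, and heterodyning the other half. The outcome $\bar\alpha/\lambda$ prepares $|\alpha\rangle$. Write the two heterodyne measurements as $|a_u\rangle\langle a_u|\,d^2u$ and $|b_v\rangle\langle b_v|\,d^2v$, where $|a_u\rangle\propto|\bar\alpha/\lambda\rangle$ and $|b_v\rangle\propto|\beta\rangle$. On Fock states,
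\begin{equation}
\langle a_{\omega u}|k\rangle=\omega^k\langle a_u|k\rangle,\qquad
\langle b_{\omega v}|l\rangle=\omega^l\langle b_v|l\rangle .
\label{cov}
\end{equation}

In step (3), replace Alice's measurement by a filter into $\mathbb C^{2j}$ with Kraus operators
\begin{equation}
K_u=e^{-\kappa_A(r^2-|u|^2)/2}\sum_{m=0}^{2j-1}|m\rangle\langle a_{\omega^mu}|,\qquad u\in rS .
\end{equation}
Define Bob's $K'_v$ in the same way. Filtering and then measuring $m$ is exactly the measurement of step (3), whatever the input state. On $\mathbb C^{2j}$ define
\begin{equation}
|\tilde k\rangle=\frac1{\sqrt{2j}}\sum_m\omega^{km}|m\rangle,\qquad
Z=\sum_m(-1)^m|m\rangle\langle m|,\qquad
X|\tilde k\rangle=(-1)^{\lfloor k/j\rfloor}|\tilde k\rangle ,
\end{equation}
where $k$ matters only modulo $2j$. The operator $Z$ shifts $k$ by $j$, so $ZX=-XZ$. Both operators square to one, so they are the Pauli operators of a qubit in a factorization $\mathbb C^{2j}=\mathbb C^2\otimes\mathbb C^j$. The key bit is the outcome of $Z$. The second factor and the labels $u,v\in rS$ may be given to Eve.

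For an accepted pair, $Z\otimes Z=-1$ is a bit error and $X\otimes X=-1$ is a phase error. We use the commuting observables
\begin{equation}
O_0=1,\qquad O_1=\tfrac12(1-Z\otimes Z),\qquad O_2=\tfrac12(1+Z\otimes Z)(X\otimes X).
\end{equation}
On the modeled link, let $P_{\rm acc}$ be the probability that both users accept. Let $\varepsilon$ and $\delta$ be the means of $O_1$ and $O_2$ given acceptance. Thus $\varepsilon$ is the bit error rate, and $\delta$ is the probability of no error minus that of a phase error alone.

Let $I_1$ and $I_2$ be the uniform averages of $u^j$ and $|u|^{2j}$ over $S$. Both are real, lie in $(0,1]$, and tend to one as $\theta\to0$.

\medskip
\noindent\textbf{Lemma 1.} \emph{Suppose that $\Delta=g^jI_1^2-2I_2>0$ and $r^2\le r_0^2=(j+1)\Delta/[2e(2+2g)^{j+1}]$. Then}
\begin{equation}
2\delta-1\ge\frac{\Delta\,r^{2j}}{e\,j!}>0,\qquad
0<1-2\varepsilon\le\frac{3(gr^2)^j}{j!}<\frac13,\qquad
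P_{\rm acc}\ge\frac{(2jr^2|S|)^2\,e^{-(\kappa_A+\kappa_B)r^2}}{\pi^2V(1+N)AB},
\label{lem1}
\end{equation}
\emph{where $|S|$ is the area of $S$.}

\medskip
\noindent\emph{Proof.} Let $\rho$ be the shared two-mode state on the modeled link. By Eq.~(\ref{kernel}),
\begin{equation}
\langle a_u,b_v|\rho|a_{u'},b_{v'}\rangle=
\frac{e^{-\kappa_A(|u|^2+|u'|^2)/2-\kappa_B(|v|^2+|v'|^2)/2}}{\pi^2V(1+N)AB}\;
e^{u\bar u'+v\bar v'+guv+g\bar u'\bar v'} .
\label{gram}
\end{equation}
The acceptance weights turn the Gaussian prefactor into the constant $e^{-(\kappa_A+\kappa_B)r^2}$. Expand the last exponential, with powers $\mathbf n=(n_1,n_2,n_3,n_4)$ for its four terms, and put
\[
k=n_1+n_3,\quad l=n_2+n_3,\quad k'=n_1+n_4,\quad l'=n_2+n_4 .
\]
By Eq.~(\ref{cov}), the state after both filters is proportional to
\begin{equation}
\sigma=\sum_{\mathbf n}\tau_{\mathbf n}\,|\tilde k,\tilde l\rangle\langle\tilde k',\tilde l'|,\qquad
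\tau_{\mathbf n}=\frac{g^{n_3+n_4}\,\mathbb E[u^k\bar u^{k'}]\,\mathbb E[v^l\bar v^{l'}]}{n_1!\,n_2!\,n_3!\,n_4!},
\label{series}
\end{equation}
where $\mathbb E$ is the uniform average over $rS$.

Call $s=n_1+n_2+n_3+n_4$ the order of a term, and put $z=2(1+g)r^2$. Since $|u|,|v|\le r$, the multinomial theorem bounds the sum of $|\tau_{\mathbf n}|$ at order $s$ by $z^s/s!$. The total over all orders above $j$ is therefore at most
\[
E=\frac{z^{j+1}e^z}{(j+1)!}.
\]
From $r\le r_0$ and $\Delta\le g^j$ we get $z\le(j+1)/(2e\,2^j)\le1/(2e)$. Hence $e^z\le e$ and $E\le\Delta r^{2j}/(2\,j!)$.

Now set $\Omega={\rm Tr}\,\sigma$, $\Gamma={\rm Tr}[(Z\otimes Z)\sigma]$ and $D=2\,{\rm Tr}[O_2\sigma]$. Because $k-k'=l-l'=n_3-n_4$,
\begin{equation}
\Omega=\!\!\sum_{n_3-n_4\equiv0\ (2j)}\!\!\tau_{\mathbf n},\qquad
\Gamma=\!\!\sum_{n_3-n_4\equiv j\ (2j)}\!\!\tau_{\mathbf n},\qquad
D=\!\!\sum_{n_3-n_4\equiv0\ (j)}\!\!(-1)^{\lfloor k/j\rfloor+\lfloor l/j\rfloor}\tau_{\mathbf n},
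\end{equation}
with the modulus of each congruence in parentheses. Each term enters $D-\Omega$ with a coefficient of modulus at most two. At orders $s\le j$ there are two cases.

If $n_3=n_4$, the term cancels unless $k\ge j$ or $l\ge j$. This leaves only $\mathbf n=(j,0,0,0)$ and $(0,j,0,0)$. Each contributes $-2r^{2j}I_2/j!$.

If $n_3\ne n_4$, then $|n_3-n_4|\ge j$. This leaves only $\mathbf n=(0,0,j,0)$ and $(0,0,0,j)$. Both have $k=l$, so each contributes $+g^jr^{2j}I_1^2/j!$. These are also the only terms of $\Gamma$ up to order $j$.

It follows that
\begin{equation}
D-\Omega\ge\frac{2\Delta r^{2j}}{j!}-2E\ge\frac{\Delta r^{2j}}{j!},\qquad
|\Gamma|\le\frac{2(gr^2)^j}{j!}+E\le\frac{3(gr^2)^j}{j!}.
\end{equation}
By Eq.~(\ref{gram}), $\Omega$ is the uniform average of $e^{|u|^2+|v|^2+2g{\rm Re}(uv)}$ over all pairs of cells. The average of ${\rm Re}(uv)$ is zero, so Jensen's inequality gives $\Omega\ge1$. Also $\Omega\le e^z\le e$.

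The first two bounds now follow from $2\delta=D/\Omega$ and $1-2\varepsilon=\Gamma/\Omega$, together with $1-\varepsilon\ge\delta$ and $gr^2\le z/2\le1/(4e)$. Integrating the accepted density over the cells gives $P_{\rm acc}$ as $\Omega$ times the last expression in Eq.~(\ref{lem1}). \hfill$\square$

\medskip
The form of $\Delta$ explains the gain. The correlation between the bits grows as $g^j$ relative to the phase errors, whose cost remains the constant 2.

\subsection{Security against general attacks}

For qubit pairs, $\delta>1/2$ implies Chau's distillation condition $\delta^2>\varepsilon(1-\varepsilon)$ \cite{Chau,Shi}. Here $X$ is never measured, so $\delta$ must be certified from heterodyne data.

\medskip
\noindent\textbf{Lemma 2.} \emph{Suppose that $\delta>1/2$ and $\varepsilon>0$, and put $\Lambda=\ln[(1-\varepsilon)/\varepsilon]$. Every positive rate below}
\begin{equation}
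R=\frac{P_{\rm acc}\,e^{-b\Lambda}}{b^2\ln2}\left[\frac{(2\delta)^{2b}}{8}-f(1+b\Lambda)\right]
\label{rate}
\end{equation}
\emph{is achievable. In particular, $R>0$ for all sufficiently large $b=2^t$.}

\medskip
\noindent\emph{Proof.} We first construct the test. For $i=0,1,2$, let
\[
F_i=\int_{rS\times rS}(K_u\otimes K'_v)^\dagger O_i(K_u\otimes K'_v)\,d^2u\,d^2v .
\]
These operators are Hermitian and trace class. Their expected values ${\rm Tr}[\rho F_i]$ are $P_{\rm acc}$, $P_{\rm acc}\varepsilon$ and $P_{\rm acc}\delta$.

For a bounded real function $w$ of compact support, put $\hat w=\int w(u,v)\,|a_u,b_v\rangle\langle a_u,b_v|\,d^2u\,d^2v$. Such operators are norm dense in the compact Hermitian operators. Otherwise, the Hahn--Banach theorem would give a nonzero Hermitian trace-class operator orthogonal to all of them. Its coherent-state diagonal is continuous and would vanish everywhere, which forces the operator to be zero.

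Hence, for any $\zeta>0$, there are bounded functions $w_i$ with $\|F_i-\hat w_i\|\le\zeta$. They are fixed in advance, independently of $M$. The test is passed if
\begin{equation}
\Big|\frac1{\nu M}\sum_{\rm test}w_i(u,v)-{\rm Tr}[\rho F_i]\Big|\le2\zeta,\qquad i=0,1,2 .
\end{equation}
By the law of large numbers, the modeled link passes with probability tending to one.

Next let Eve attack arbitrarily. Imagine treating the pulses in sequence. For each one, draw its label, heterodyne it if it is a test pulse, and otherwise apply the filters and measure $Z\otimes Z$ and $X\otimes X$. Let $o_i$ be the resulting value of $O_i$, with $o_i=0$ on rejection. Given all earlier labels and outcomes, the current pulse is in some state $\rho'$ that is independent of its own label. The bounded variable
\[
\frac{o_i\,\mathbf 1_{\rm key}}{1-\nu}-\frac{w_i\,\mathbf 1_{\rm test}}{\nu}
\]
therefore has conditional mean ${\rm Tr}[\rho'(F_i-\hat w_i)]\in[-\zeta,\zeta]$. By Azuma's inequality \cite{Azuma}, its average over the $M$ pulses lies in $[-2\zeta,2\zeta]$, except with probability exponentially small in $M$. Outside that event, passing the test implies
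\[
\Big|\frac1{(1-\nu)M}\sum_{\rm key}o_i-{\rm Tr}[\rho F_i]\Big|\le4\zeta .
\]
So the accepted fraction and the empirical values of $\varepsilon$ and $\delta$ are within $O(\zeta)$ of their expected values. No photon-number cutoff or independence between pulses has been assumed.

We now use the standard reduction for qubit pairs \cite{SP,GL,Koashi}. Step (4) is equivalent to bilateral CNOT gates followed by comparison of the targets in the $Z$ basis. Suppose that, except with exponentially small probability, the surviving pairs have bit and phase error frequencies at most $e_b,e_p<1/2$. Then step (5) yields $1-fh(e_b)-h(e_p)$ secret bits per surviving pair asymptotically, against general attacks.

A check succeeds when its two pairs have equal bit-error labels, and it adds their phase-error labels modulo two. Let $\delta'$ be the frequency of a bit error alone minus that of both errors. With random pairing, one round acts on the frequencies as
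\[
(1-\varepsilon,\ \varepsilon,\ \delta,\ \delta')\longmapsto
\frac{\big((1-\varepsilon)^2,\ \varepsilon^2,\ \delta^2,\ \delta'^2\big)}{(1-\varepsilon)^2+\varepsilon^2},
\]
and any fixed deviation from this is exponentially unlikely \cite{GL}. The round keeps a fraction $[(1-\varepsilon)^2+\varepsilon^2]/2\ge1/4$. After $t$ rounds, a fraction of at least $1/b^2$ remains, with
\begin{equation}
e_b=\frac{x}{1+x},\qquad 1-2e_p=\frac{\delta^b+\delta'^b}{(1-\varepsilon)^b(1+x)},\qquad x=e^{-b\Lambda}<1 .
\end{equation}
Since $b$ is even, the unknown term $\delta'^b$ is nonnegative. Using $\varepsilon(1-\varepsilon)\le1/4$,
\[
(1-2e_p)^2\ge\Big[\frac{\delta^2}{\varepsilon(1-\varepsilon)}\Big]^b\frac{x}{(1+x)^2}\ge\frac{(2\delta)^{2b}x}{4}.
\]
Finally, $1-h(e_p)\ge(1-2e_p)^2/(2\ln2)$ and $h(e_b)\le x\log_2(e/x)=x(1+b\Lambda)/\ln2$. Let $M\to\infty$ and then $\zeta,\nu\to0$. All expressions are continuous at fixed $b$, and Eq.~(\ref{rate}) follows. Its bracket is eventually positive because $2\delta>1$. \hfill$\square$

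\medskip
\noindent\emph{Proof of the Theorem.} (a) The condition $y<4^{-1/j}$ means $g^j>2$. Choose $\theta$ small enough that $\Delta>0$, and take $r\le r_0$. Lemmas 1 and 2 give a positive rate.

For the scaling, fix $y$, so that $g$, $\theta$ and $r_0$ are fixed. As $\eta\to0$, we have $A\to1$ and $B/\eta\to y$. Take $r^2=V=B$. Then $\kappa_Br^2=1$ and $\kappa_Ar^2\to1$, so $P_{\rm acc}$ stays above a positive constant. Lemma 1 also gives $2\delta-1\ge c_1B^j$ and $\Lambda\le c_2B^j$, with constants $c_1,c_2>0$. Choose $c_3$ with $e^{c_1c_3}/8\ge1+f(1+2c_2c_3)$, and a power of two $b$ with $c_3\le bB^j<2c_3$. Then $(2\delta)^{2b}\ge e^{c_1c_3}$, and Eq.~(\ref{rate}) gives $R\ge P_{\rm acc}e^{-2c_2c_3}B^{2j}/(4c_3^2)$.

(b) Let $\mathbf e_{\rm out}$ be an eigenvector with positive eigenvalue, and take $\mathbf e_{\rm in}\propto\mathbf T^\dagger\mathbf e_{\rm out}$. Then $\eta=\mathbf e_{\rm out}^\dagger\mathbf T\mathbf T^\dagger\mathbf e_{\rm out}>N$. So $y<1$, and (a) applies for any $j>\ln4/\ln(1/y)$.

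Conversely, suppose that $\mathbf N\ge\mathbf T\mathbf T^\dagger$. As in Ref.~\cite{Namiki}, Eve heterodynes all input modes, which adds noise of unit covariance. She multiplies the result by $\mathbf T$, adds Gaussian noise of covariance $\mathbf N-\mathbf T\mathbf T^\dagger$, and sends the corresponding coherent state. This reproduces the link on all coherent states, and hence on all states. An intercept-and-resend channel gives no key \cite{Curty}. \hfill$\square$

\subsection{Secure distance and launch power}

To compare with qubit protocols, send one photon in two polarization modes, each subject to $\Phi$, and keep the events with one output photon. By Eq.~(\ref{kernel}), the right and wrong outcomes have weights $C^2+AB$ and $AB$. The QBER is therefore $y/(1+2y)$. The thresholds 11\% \cite{SP}, $1/5$ and $(5-\sqrt5)/10$ \cite{Chau,Sun,Shi} become $y=0.141$, $1/3$ and $(\sqrt5-1)/2=0.618$. Our protocol gives $0.25$, $0.5$, $0.630$ and $0.707$ for $j=1,2,3,4$. This does not conflict with the qubit converses, which assume the prescribed qubit measurements.

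Table~\ref{reach} inserts these thresholds in Eq.~(\ref{cal}). For the distances we follow Ref.~\cite{Wang} in setting the classical power to the link loss plus the $-33$ dBm receiver sensitivity. With $L$ in km, this gives $P_{\rm dBm}=-29.80+0.257L$ for the measured link and $-32.51+0.17L$ for the low-loss link. For example, a threshold $y_*$ is met on the low-loss link when
\[
0.17L+10\log_{10}(L/64.3)<47.87+10\log_{10}y_* .
\]

\begin{table}[h]
\caption{Fiber-input power and distance at which Eq.~(\ref{cal}) guarantees a positive asymptotic rate, rounded down. The qubit protocols are given perfect single-photon sources, perfect single-mode filters and noiseless detectors.}
\label{reach}
\begin{tabular}{l|c|c|c|c}
\hline
Protocol & $y_*$ & Power at 86 km (dBm) & Measured link (km) & Low-loss link (km)\\
\hline
BB84, Shor--Preskill & 0.141 & 6.8 & 137 & 202\\
BB84, optimal post-processing & 1/3 & 10.5 & 151 & 221\\
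Six-state, optimal post-processing & 0.618 & 13.2 & 160 & 236\\
This work & 1 & 15.3 & 168 & 247\\
\hline
\end{tabular}
\end{table}

These figures are extrapolations of the model. They assume that $c_R$ is independent of length and is the same in both fibers. They also assume that SRS remains the dominant noise at these powers. Accumulated mode coupling would shorten the distances, while the slack in Eq.~(\ref{cal}) works in the other direction. The 86 km and 185 km of Ref.~\cite{Wang} include imperfect sources and detectors, so the like-for-like comparison is between the rows of the table. The optimality of the threshold $y_*=1$ does not depend on this calibration.

Three practical factors remain. The first is receiver noise. Consider a heterodyne receiver with efficiency $\eta_d$ and calibrated, trusted Gaussian electronic noise $v_{\rm el}$, in units of its shot noise. After rescaling its output, it equals an ideal receiver behind a transmittance $\eta_d/(1+v_{\rm el})$ \cite{Yamano}. We give this loss to Eve. It multiplies $\eta$ and $N$ equally, so the condition $N<\eta$ is unchanged.

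The second is phase noise, from the lasers or from cross-phase modulation by the data. Suppose each pulse acquires an independent, symmetrically distributed phase $\phi$. Each $\tau_{\mathbf n}$ in Eq.~(\ref{series}) is then multiplied by the mean of $\cos[(n_3-n_4)\phi]$. The remainder bounds are unaffected, and Lemma 1 holds with $\Delta=\langle\cos j\phi\rangle g^jI_1^2-2I_2$. For Gaussian phase noise of variance $\sigma_\phi^2$, a key therefore exists if $y<4^{-1/j}e^{-j\sigma_\phi^2}$. At $\sigma_\phi=0.1$ rad and $j=12$, this allows $y<0.79$, still above the ideal six-state value.

The third factor, the key rate, is the serious one. Our bound is polynomial in $\eta$, but its exponent grows near the threshold and its constant is extremely small. We have also not estimated the block length that the test requires. We therefore claim no improvement on the 1.3 kbps measured at 86 km, and no usable throughput at the distances in Table~\ref{reach}.

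\section{Conclusion}

We have determined exactly when laser-based QKD can coexist with classical traffic on a phase-insensitive Gaussian FMF link: the matrix $\mathbf T\mathbf T^\dagger-\mathbf N$ must have a positive eigenvalue. Whenever it does, coherent states, heterodyne detection and classical post-processing yield a key secure against general attacks. Nonclassical sources and quantum memories at the end points cannot extend the secure distance of such a link. The same criterion holds for single-mode, multi-core and hollow-core links described by this model. Reaching the newly accessible noise range at useful rates and block lengths remains open.

\section*{Disclosures}
No experiment or simulation was performed. Link parameters are taken from Ref.~\cite{Wang}, and all derived numbers are evaluations of the formulas above.

\end{document}
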